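# The integral cohomology of O'Grady's sixfolds is torsion-free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rapagnetta computed the Euler characteristic and the second integral cohomology lattice of O'Grady's six-dimensional hyper-Kähler manifold. We determine its integral cohomology groups in every degree by proving that they are torsion-free. The open case was the prime 2. We settle it using the double cover of Mongardi, Rapagnetta and Saccà and a computation modulo 4 in the Barnes–Wall lattice.

## 1. Introduction

Let $X$ be a hyper-Kähler manifold of OG6 type, that is, a deformation of the sixfold of [OG]. The best previous results on its cohomology groups are the following.

- Rapagnetta [Ra] proved that $\chi(X)=1920$, that $H^2(X,\mathbb Z)\cong U^3\oplus\langle-2\rangle^2$, and that the Fujiki constant is $60$.
- Mongardi, Rapagnetta and Saccà [MRS] computed the Betti and Hodge numbers. Green, Kim, Laza and Robles [GKLR] computed the Looijenga–Lunts–Verbitsky (LLV) decomposition. These results concern rational cohomology.
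- Fu, Huang and Li [FHL] proved that $H^*(X,\mathbb Z)$ has no $p$-torsion for odd $p$.

Whether hyper-Kähler manifolds have torsion-free cohomology is a standing question; see [HV]. The answer is yes for $K3^{[n]}$ type [M1] and for generalized Kummer fourfolds [KM]. For OG6 type, the 2-torsion was to my knowledge unknown, even in $H^3$.

**Theorem.** *Let $X$ be of OG6 type. Then $H^k(X,\mathbb Z)=0$ for odd $k$, and*

| $k$ | 0 | 2 | 4 | 6 | 8 | 10 | 12 |
|---|---|---|---|---|---|---|---|
| $H^k(X,\mathbb Z)$ | $\mathbb Z$ | $\mathbb Z^8$ | $\mathbb Z^{199}$ | $\mathbb Z^{1504}$ | $\mathbb Z^{199}$ | $\mathbb Z^8$ | $\mathbb Z$ |

The ranks are those of [MRS]. The new assertion is the absence of 2-torsion, although the proof treats all primes at once. Part (1) of the following corollary strengthens the equality $\chi(X)=1920$.

**Corollary.**

1. *$X$ has a Morse function with exactly $1920$ critical points, all of even index.*
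2. *$K^0_{\rm top}(X)\cong\mathbb Z^{1920}$ and $K^1_{\rm top}(X)=0$.*
3. *If $X$ is projective of Picard number $\rho$, then $\operatorname{Br}(X)\cong(\mathbb Q/\mathbb Z)^{8-\rho}$, and every Brauer class has a B-field lift.*

*Proof.* Since $X$ is simply connected of real dimension 12, part (1) follows from the Theorem and Smale's theorem on minimal Morse functions [Sm, Theorem 6.1]. Part (2) follows from (1). Part (3) follows from $H^3(X,\mathbb Z)=0$ and the exponential sequence. ∎

A blow-up of $X$ is the quotient of a manifold with torsion-free cohomology by an involution. Section 3 reduces the Theorem to a statement about this involution in degrees 2 and 4, and Sections 4–7 prove that statement. The use of equivariant cohomology for such quotients is in the spirit of [Me] and [KM].

**Conventions.** Cohomology is integral unless indicated otherwise. Let $G=\{1,\iota\}$. For a $G$-module $W$ put
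$$\hat H^0(W)=W^G/(1+\iota)W,\qquad \hat H^1(W)=\ker(1+\iota)/(1-\iota)W.$$
These are the groups $H^p(G,W)$ for even and odd $p>0$. They are unchanged by localizing $W$ at 2.

Every $G$-lattice has the form $\mathbb Z^a\oplus\mathbb Z_-^b\oplus\mathbb Z[G]^c$, where $\mathbb Z_-$ is the sign module, and is isomorphic to its dual. For such a lattice, $\dim\hat H^0=a$, $\dim \hat H^1=b$, and $W^G\oplus\ker(1+\iota)$ has index $2^c$.

## 2. The double cover

The Theorem is topological, so we take $X$ to be O'Grady's original sixfold. We use the following known results.

**(A) The sixfold** [OG], [Ra], [MRS, §2]. There is a resolution $f:X\to K$, where $K$ has singular locus $B/\pm1$ for an abelian fourfold $B$. Let $\Omega\subset K$ be the image of $B[2]$, a set of 256 points. The fibres of $f$ over $\Omega$ are smooth quadric threefolds. The other nontrivial fibres are copies of $\mathbb P^1$, homologous to lines in these quadrics.

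The Beauville form $q_X$ satisfies $\int_X\alpha^6=60\,q_X(\alpha)^3$. We have
$$H^2(X)=U^3\oplus\mathbb ZA\oplus\mathbb ZC,\qquad q_X(A)=q_X(C)=-2,$$
where $2A$ is the exceptional divisor of $f$. A class $\alpha$ has degree $\frac12q_X(A,\alpha)$ on the $\mathbb P^1$-fibres.

**(B) The cover** [MRS]. There is a projective manifold $Y$ of $K3^{[3]}$ type containing disjoint subvarieties $P_i\cong\mathbb P^3$, indexed by $i\in B[2]$. Let $\beta:M\to Y$ be their blow-up. Its exceptional divisors $I_i$ are incidence varieties in $\mathbb P^3\times\mathbb P^3$.

The manifold $M$ has an involution $\iota$ with $M/G=\mathrm{Bl}_\Omega K$. It preserves each $I_i$ and exchanges the two factors. Its fixed locus is
$$F\cong(\mathrm{Bl}_{B[2]}B)/\pm1 .$$
The exceptional divisors of $F$ are the transverse intersections $E_i=F\cap I_i\cong\mathbb P^3$, which are the diagonals of the $I_i$. If $\hat M=\mathrm{Bl}_FM$, then $\hat X=\hat M/G$ is the blow-up of $X$ along the 256 quadrics.

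**(C) Absence of torsion upstairs.** The cohomology of $Y$ [M1] and of $F$ [Sp] is torsion-free and concentrated in even degrees. By the blow-up formula, the same holds for $M$ and $\hat M$. Also $b_2(F)=28+256=284$.

**(D) Lagrangian three-planes** [HHT, Theorem 1.1]. Put $\Lambda=H^2(Y)$, with Beauville form $(\,,)$. Let $\ell_i\in H_2(Y)=\Lambda^\vee$ be the class of a line in $P_i$. Then
$$(\ell_i,\ell_i)=-3,\qquad 2\ell_i\in\Lambda,\qquad [P_i]=\tfrac16\ell_i^3+\tfrac1{24}\ell_i\,c_2(Y).$$

Put $Y^\circ=Y\setminus\bigcup P_i=M\setminus\bigcup I_i$. For $k\le4$ we have $H^k(Y)=H^k(Y^\circ)$, so $G$ acts on these groups. It acts on $\Lambda$ by isometries, as does any birational automorphism.

Let $h,h'$ be the two hyperplane classes on $I_i$, with $h$ pulled back from $P_i$. Then $I_i|_{I_i}=-h-h'$ and $E_i|_{E_i}=-2h$. Write $m_i(\alpha)=(\alpha,\ell_i)$. The class $\iota\beta^*\alpha-\beta^*\iota\alpha$ is a combination of the $I_i$, and restricting it to each $I_i$ gives
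$$\iota\beta^*\alpha=\beta^*\iota\alpha-\sum_i m_i(\alpha)I_i,\qquad m_i(\iota\alpha)=-m_i(\alpha).\tag{1}$$
In particular $\iota\ell_i=-\ell_i$.

## 3. Reduction to degrees 2 and 4

Since $(\alpha+\iota\alpha)|_F=2\alpha|_F$, restriction induces maps
$$\rho_k:\hat H^0(H^k(M))\longrightarrow H^k(F)/2 .$$

**Proposition 1.** *For $k=2,4$, we have $\hat H^1(H^k(M))=0$, and $\rho_k$ is injective.*

The same statements are obvious for $k=0$.

*Proof of the Theorem, assuming Proposition 1.*

**Step 1: $\hat H^1(H^k(M))=0$ for all $k$.** By Poincaré duality, only $k=6$ remains. Consider the multiplicative spectral sequence
$$E_2^{p,q}=H^p(G,H^q(M))\Rightarrow H^{p+q}_G(M).$$
The corresponding sequence for $F$ degenerates. For $p>0$ and $q\le4$, the map $E_2^{p,q}(M)\to E_2^{p,q}(F)$ is injective by Proposition 1. By naturality and induction on the page, no nonzero differential lands in a row $q\le4$. Hence every element of row 6 is a permanent cycle.

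Suppose that $H^6(M)$ has a summand $\mathbb Z_-$, generated by $y$. By unimodularity there is an anti-invariant class $y'$ with $\int_M yy'=1$. Let $t$ generate $H^1(G,\mathbb Z_-)$, and fix an odd $p\ge7$. The elements $t^py$ and $t^py'$ of $E_2^{p,6}$ have product $t^{2p}[\mathrm{pt}]\ne0$ in $E_2^{2p,12}$. No differential lands in the top row, so this product is nonzero in $E_\infty$.

On the other hand, $G$ acts freely off $F$, so $H^n_G(M)\cong H^n_G(F)$ for $n>12$. This group vanishes for odd $n$. Thus $E_\infty^{p,6}=0$, a contradiction.

**Step 2: $H_G^{\rm odd}(\hat M)=0$.** The exceptional divisor $D\subset\hat M$ is the fixed locus of $\iota$, and it is a $\mathbb P^1$-bundle over $F$. The decomposition $H^k(\hat M)=H^k(M)\oplus H^{k-2}(F)$ is equivariant, with trivial action on the second summand. By Step 1, the spectral sequence for $\hat M$ has no terms of odd total degree.

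**Step 3: descent.** We have $H^*_G(D)=H^*(D)[u]/(2u)$ with $\deg u=2$. The normal bundle of $D$ has equivariant Euler class $u+c$, where $c\in H^2(D)$. By the self-intersection formula, the image of $H^*_G(\hat M)\to H^*_G(D)$ contains the ideal $(u+c)$. Hence $H^*(D)$ surjects onto the cokernel of this map.

For odd $n$, Step 2 gives
$$H^n(\hat X,D)=H^n_G(\hat M,D)=\operatorname{coker}\big(H_G^{n-1}(\hat M)\to H_G^{n-1}(D)\big).$$
So $H^{n-1}(D)\to H^n(\hat X,D)$ is surjective. Since $H^n(D)=0$, we obtain $H^n(\hat X)=0$.

By the blow-up formula, $H^n(X)=0$ for odd $n$. Poincaré duality shows that the torsion subgroups of $H^k(X)$ and $H^{13-k}(X)$ are dual, so $H^*(X)$ is torsion-free. ∎

## 4. The lattice $\Lambda$ and the 256 line classes

The lattice theory of the covers $Y$ is also studied by Floccari and Fu [FF]. No novelty is claimed for the identifications in Lemmas 2 and 3; proofs are included for completeness.

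Fix a deformation of $Y$ to $S^{[3]}$, with $S$ a K3 surface, and use it to identify cohomology rings. Then $\Lambda=v^\perp$ in the Mukai lattice $\tilde\Lambda$ of $S$, where $(v,v)=4$ and $\Lambda^\vee/\Lambda\cong\mathbb Z/4$. Put $N=\{y\in\Lambda:\iota y=-y\}$.

**Lemma 2.** $\Lambda^G\cong U(2)^3\oplus\langle-4\rangle$.

*Proof.* Put $K^\circ=K\setminus\Omega=Y^\circ/G$. The fibres of $f$ are simply connected, and the quadrics have codimension 3. By (A) and the Leray spectral sequence,
$$H^2(K)=H^2(K^\circ)=A^\perp\cong U^3\oplus\langle-2\rangle .$$

The space $Y^\circ$ is simply connected, and its fixed locus is nonempty and connected. So a topological line bundle with invariant Chern class has a $G$-linearization acting trivially on the fibres over the fixed locus. Such a bundle descends to $K^\circ$.

Thus the degree two morphism $g:Y\to K$ induces a surjection $g^*:A^\perp\to\Lambda^G$. The Fujiki constant of $Y$ is 15, so
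$$15\,(g^*\alpha,g^*\alpha)^3=2\cdot60\,q_X(\alpha)^3.$$
Therefore $g^*$ multiplies the form by 2. ∎

We realize the Barnes–Wall lattice in the space of functions $a:\mathbb F_2^4\to\mathbb R$, with product $\langle a,a'\rangle=\frac12\sum_pa(p)a'(p)$, as
$$\mathrm{BW}=\Big\{a:\mathbb F_2^4\to\mathbb Z\ :\ a\bmod2\text{ is an affine function},\ \sum_pa(p)\equiv0\bmod 4\Big\}.$$
We use two known properties.

- BW is the only even positive definite lattice of rank 16 that has the discriminant form of $U(2)^4$ and no vector of norm 2 [SV].
- Its isometry group acts on $\mathrm{BW}^\vee/\mathrm{BW}\cong\mathbb F_2^8$ through $\Omega_8^+(2)$, transitively on the 120 classes of odd norm; see [CS, Ch. 4, §10].

**Lemma 3.**

1. *The involution $\iota$ extends to an isometry of $\tilde\Lambda$ fixing $v$.*
2. *$N(-1)\cong\mathrm{BW}$.*
3. *$\Lambda\cong\mathbb Z[G]^7\oplus\mathbb Z_-^9$ as a $G$-module.*
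4. *The $512$ vectors $\pm\ell_i$ are distinct and congruent modulo $N$, and $\Lambda^\vee\cap N_{\mathbb Q}=N+\mathbb Z\ell_i$.*

*Proof.* (1) The involution acts on $\Lambda^\vee/\Lambda$ by $\pm1$, so it extends with $v\mapsto\pm v$. The invariant lattice of an involution of a unimodular lattice is 2-elementary. Since $\Lambda^G$ is not 2-elementary, the sign is $+$.

(2) The class $\ell_i$ has odd norm and $2\ell_i\in\Lambda$, so it has order two in $\Lambda^\vee/\Lambda$. Hence
$$s=\tfrac12v+\ell_i\in\tilde\Lambda,\qquad s+\iota s=v.\tag{2}$$
Put $L=\tilde\Lambda^G$. For $z\in L$, the number $(z,v)=2(z,s)$ is even. So $\Lambda^G\oplus\mathbb Zv$ has index $d\le2$ in $L$, and $|\operatorname{disc}L|=2^{10}/d^2$.

As $L$ is 2-elementary of rank 8, we must have $d=2$ and $L=L_0(2)$ with $L_0$ unimodular. The lattice $L_0$ contains $U^3\oplus\langle-2\rangle\oplus\langle2\rangle$ with index two, so $L_0\cong U^4$. Therefore $N=L^\perp$ is negative definite of rank 16, with the discriminant form of $U(2)^4$.

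The symplectic form of $Y$ is an eigenvector of $\iota$, and it is invariant because $N$ is negative definite. Thus $N\subset\mathrm{NS}(Y)$. A class $y\in\mathrm{NS}(Y)$ of square $-2$ has an effective multiple $ky$ for some integer $k\ne0$ [M3]. If $y\in N$, then $\iota(ky)=-ky$ is also effective, which is impossible. So $N$ has no vector of square $-2$, and (2) follows.

(3) Both $\Lambda^G$ and $N$ have discriminant of absolute value $2^8$. Hence $\Lambda^G\oplus N$ has index $2^7$ in $\Lambda$. The two ranks are 7 and 16, which gives (3).

(4) If $\ell_i=\pm\ell_j$ with $i\neq j$, then $[P_i]=\pm[P_j]$ by (D). This contradicts $P_i\cdot P_j=0$ and $P_i^2=-4$.

The group $(\Lambda^\vee\cap N_{\mathbb Q})/N$ embeds both in $\Lambda^\vee/\Lambda\cong\mathbb Z/4$ and in $N^\vee/N\cong\mathbb F_2^8$. So it has order at most two, and every $\pm\ell_i$ represents its nonzero element. ∎

For $J\subset\{1,2,3,4\}$ write $J^c$ for the complement, and $j^c$ for $\{j\}^c$. For coordinates $x_j\in\{0,1\}$ write $x_J=\prod_{j\in J}x_j$, and similarly for other letters.

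**Lemma 4.** *The indices $i$ can be labelled bijectively by $(x,t)\in\{0,1\}^4\times\{0,1\}^4$ so that the following holds. There are classes $y_0,y_1,\dots,y_4,z_1,\dots,z_4\in N$ and $w_J\in\Lambda$, for $|J|=2$, such that, up to a common sign depending only on $i$,*
$$\begin{aligned}
m_i(y_0)&=1-4\sigma\,t_1t_2t_3t_4, & m_i(y_j)&=x_j-2\sigma\,t_{j^c},\\
m_i(w_J)&=x_J-\sigma\,t_{J^c}, & m_i(z_j)&=2x_{j^c}-\sigma\,t_j .
\end{aligned}\tag{3}$$
*Here $1\le j\le 4$, and $\sigma=\pm1$ depends only on $i$.*

*Proof.* For $x,\xi\in\mathbb F_2^4$ define
$$\ell_{x,\xi}(p)=2\delta_{x,p}-\tfrac12(-1)^{\xi\cdot(p+x)} .$$
The 512 vectors $\pm\ell_{x,\xi}$ are distinct and have norm 3. The definition of BW shows that $\ell_{0,0}\in\mathrm{BW}^\vee$ and that all of them lie in $\ell_{0,0}+\mathrm{BW}$.

They are all the vectors of norm 3 in this coset. Indeed, such a vector has one entry $\pm\frac32$ and fifteen entries $\pm\frac12$. It is determined by the position of the large entry (16 choices) and by its class modulo $2\mathbb Z^{16}$ (32 choices).

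By Lemma 3 and transitivity on the odd classes, we can choose the isometry $N(-1)\cong\mathrm{BW}$ so that $\{\pm\ell_i\}=\{\pm\ell_{x,\xi}\}$. Put $t_j=1-\xi_j$ and $\sigma=(-1)^{\xi\cdot x+\xi_1+\dots+\xi_4}$. Summing over one coordinate of $p$ at a time gives
$$\langle p_J,\ell_{x,\xi}\rangle=x_J-2^{2-|J|}\sigma\,t_{J^c}.$$
Take $y_0=1$, $y_j=p_j$ and $z_j=2p_{j^c}$, all of which lie in BW.

The orthogonal projection of $\Lambda$ to $N_{\mathbb Q}$ is the dual of $\Lambda^\vee\cap N_{\mathbb Q}=N+\mathbb Z\ell_i$. For $|J|=2$, the function $p_J$ lies in this dual: it pairs integrally with $\ell_i$ by the formula above, and with BW because an affine function has even sum on an affine plane. Let $w_J\in\Lambda$ be a lift of $p_J$. ∎

The common sign in Lemma 4 will not matter, because we use only the residues $m_i(\alpha)\bmod2$ and the products $m_i(\alpha)m_i(\alpha')$.

## 5. Degree 2

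**Lemma 5.** *Proposition 1 holds for $k=2$. Moreover, $(x,t)$ is a system of affine coordinates on $B[2]$.*

*Proof.* Consider the exact sequence of $G$-modules
$$0\to\bigoplus_i\mathbb ZI_i\to H^2(M)\to\Lambda\to0 .$$
By (1), the connecting map $\hat H^1(\Lambda)\to\mathbb F_2^{B[2]}$ sends $y\in N$ to the function $i\mapsto m_i(y)\bmod2$.

By (3), its image contains the 9-dimensional space $\mathcal A$ of affine functions of $(x,t)$. Since $\dim\hat H^1(\Lambda)=9$, the connecting map is injective with image $\mathcal A$. Together with $\hat H^0(\Lambda)=0$, this gives
$$\hat H^1(H^2(M))=0,\qquad \hat H^0(H^2(M))=\mathbb F_2^{B[2]}/\mathcal A .$$

The map $\rho_2$ is induced by $\epsilon\mapsto\sum\epsilon(i)E_i$. Let $\mathcal A'\supset\mathcal A$ be the kernel of the latter map on $\mathbb F_2^{B[2]}$. By the Gysin sequence, $\mathcal A'$ is the image of $H^1(F\setminus\bigcup E_i,\mathbb F_2)$ under evaluation on meridians.

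Write $B=\mathbb C^4/\Gamma$. The fundamental group of $F\setminus\bigcup E_i$ is $\Gamma\rtimes\{\pm1\}$, and the meridian at $i=\gamma/2$ is $(\gamma,-1)$. So $\mathcal A'$ is the space of affine functions on $B[2]$, which has dimension 9. Hence $\mathcal A'=\mathcal A$, and both assertions follow. ∎

## 6. The $G$-module $H^4(M)$

We recall Markman's description of $H^*(S^{[3]})$; see [M1], [M2], and the summary in [Ob, §2]. Identify $\tilde\Lambda$ with $K_{\rm top}(S)$. Let $\mathcal I$ be the universal ideal sheaf and $\pi:S\times S^{[3]}\to S^{[3]}$ the projection. For $e\in\tilde\Lambda$ put
$$\tau(e)=-\pi_!(e^\vee\otimes\mathcal I),\qquad r=(e,v),\qquad \bar e=e-\tfrac r4v .$$
The map $e\mapsto\bar e$ identifies $\tilde\Lambda/\mathbb Zv$ with $\Lambda^\vee$. Write $\Lambda=H^2(S)\oplus\mathbb Z\delta$ with $(\delta,\delta)=-4$. With suitable signs for $\delta$ and for the identification $\Lambda=v^\perp$, the following hold.

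**(M1)** The Chern classes of the $\tau(e)$ generate the integral cohomology ring.

**(M2)** With $\eta=\delta/4$, there is a linear map $\kappa:\tilde\Lambda_{\mathbb Q}\to H^4(Y,\mathbb Q)$ such that
$$\operatorname{ch}\tau(e)=\exp(\eta)\,\big(r+\bar e+\kappa(e)+\cdots\big).$$

**(M3)** The isometries $g$ of $\tilde\Lambda_{\mathbb C}$ fixing $v$ act on $H^*(Y,\mathbb C)$ by graded ring automorphisms $\gamma(g)$. These fix the Chern classes of $Y$, act as $g$ on $\Lambda_{\mathbb C}$, and satisfy $\gamma(g)\kappa(e)=\kappa(ge)$. The resulting action of $\mathfrak{so}(\Lambda_{\mathbb C})$ is part of the LLV algebra [M2, Lemma 4.13].

By (M2), the class $c(e):=c_2(\tau(e))$ is
$$c(e)=\tfrac12\bar e^{\,2}+(r-1)\bar e\,\eta+\tbinom r2\eta^2-\kappa(e).\tag{4}$$
Let $q^\vee\in\operatorname{Sym}^2\Lambda_{\mathbb Q}$ be the inverse of the Beauville form.

**Lemma 6.** *We have $H^4(Y,\mathbb Q)=\operatorname{Sym}^2\Lambda_{\mathbb Q}\oplus\kappa(\Lambda_{\mathbb Q})$, with $\kappa$ injective on $\Lambda_{\mathbb Q}$. Moreover,*
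$$\kappa(v)=-\tfrac16q^\vee,\qquad \iota\kappa(e)=\kappa(\iota e).$$

*Proof.* By (M1) and (M3), $H^4(Y,\mathbb C)$ is an $\mathfrak{so}(\Lambda_{\mathbb C})$-equivariant quotient of $\operatorname{Sym}^2\Lambda_{\mathbb C}\oplus\Lambda_{\mathbb C}\oplus\mathbb Cv$, which has dimension 300. The first summand injects, and $b_4(Y)=299$. So the kernel is a trivial one-dimensional representation. This proves the decomposition, and shows that the $\mathfrak{so}(\Lambda_{\mathbb C})$-invariant classes in $H^4$ are the multiples of $q^\vee$.

*The class $\kappa(v)$.* The Riemann–Roch formula $\chi(\alpha)=\binom{(\alpha,\alpha)/2+4}{3}$ and the Fujiki relation give, respectively,
$$\int c_2(Y)\alpha^4=108(\alpha,\alpha)^2,\qquad \int q^\vee\alpha^4=81(\alpha,\alpha)^2 .$$
Hence $c_2(Y)=\frac43q^\vee$.

In K-theory, $-R\pi_*R\mathcal Hom(\mathcal I,\mathcal I)=T_{S^{[3]}}-2\mathcal O$. By Grothendieck–Riemann–Roch, its Chern character is $\sum_a\operatorname{ch}\tau(e_a)^\vee\operatorname{ch}\tau(e^a)$, for dual bases $e_a,e^a$ of $\tilde\Lambda$. In degree four this reads $2\kappa(v)-q^\vee=-c_2(Y)$, a relation due to Markman [M4]. Thus $\kappa(v)=-q^\vee/6$.

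*The action of $\iota$.* We first show that the action on $H^{\le4}(Y)$ extends to a graded ring automorphism $\varphi$ of $H^*(Y)$, following Huybrechts [Hu]. Let $Y'$ be obtained from $M$ by contracting every $I_i$ along its other projection, with image $P_i'$. Then $\iota$ induces an isomorphism $Y'\cong Y$.

Deform $Y$ over a disc in the direction of a Kähler class in $H^1(\Omega_Y)\cong H^1(T_Y)$. In the total space $\mathcal Y$, the normal bundle of $P_i$ is the nonsplit extension of $\mathcal O$ by $\Omega_{P_i}$, namely $\mathcal O(-1)^4$. The standard flop of the $P_i$ gives a smooth family $\mathcal Y'$ with central fibre $Y'$, and
$$\mathcal Y\setminus\bigcup P_i\cong\mathcal Y'\setminus\bigcup P_i'.$$
Parallel transport through a general fibre gives a ring isomorphism $H^*(Y)\cong H^*(Y')$. The removed sets have codimension four, so in degrees at most 4 this isomorphism commutes with restriction to $Y^\circ$. Composing with $Y'\cong Y$ gives $\varphi$.

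The automorphism $\gamma(\iota)^{-1}\varphi$ is the identity on $H^2$, so it commutes with the LLV algebra. The irreducible representation $\kappa(\Lambda_{\mathbb C})$ does not occur in $\operatorname{Sym}^2\Lambda_{\mathbb C}$. By Schur's lemma, $\iota\kappa(e)=\varepsilon\kappa(\iota e)$ for $e\in\Lambda$ and a scalar $\varepsilon$, and $\varepsilon=\pm1$ since $\iota^2=1$.

The dimension of $H^4(Y,\mathbb Q)^G$ is then $28+136+7=171$ if $\varepsilon=1$, and $28+136+16=180$ if $\varepsilon=-1$. On the other hand, computing $b_4(\hat X)$ in two ways from (B), with $b_4(X)=199$, gives
$$199+2\cdot256=\dim H^4(Y,\mathbb Q)^G+256+284 .$$
So $\varepsilon=1$. Finally, $\kappa(v)=-q^\vee/6$ is $\iota$-invariant. ∎

**Lemma 7.** *We have $\hat H^1(H^4(M))=0$ and $\dim\hat H^0(H^4(M))=43$.*

*Proof.* There is an exact sequence of $G$-modules
$$0\to\bigoplus_iH^2(I_i)\to H^4(M)\to H^4(Y^\circ)\to0,$$
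and $H^2(I_i)=\mathbb Zh\oplus\mathbb Zh'\cong\mathbb Z[G]$. So we may replace $H^4(M)$ by $\mathcal H=H^4(Y,\mathbb Z_{(2)})$. Put $\mathcal S=\operatorname{Sym}^2\Lambda\otimes\mathbb Z_{(2)}\subset\mathcal H$.

**The quotient $\mathcal H/\mathcal S$.** Write $q^\vee=q_S^\vee-\delta^2/4$. Since $H^2(S)$ is even and unimodular, $q_S^\vee\in2\mathcal S$. By (4) and Lemma 6,
$$c(v)=6\eta^2+\tfrac16q^\vee=\tfrac13\delta^2+\tfrac16q_S^\vee\in\mathcal S .$$
The map $e\mapsto c(e)$ is additive modulo $\mathcal S$. By (M1), it induces a surjection $\Lambda^\vee\otimes\mathbb Z_{(2)}\to\mathcal H/\mathcal S$. Both sides have rank 23, so this is an isomorphism.

It is also equivariant. Indeed, $\nu=\iota\eta-\eta$ lies in $N$, because $\iota$ acts trivially on $\Lambda^\vee/\Lambda$. By (4) and Lemma 6, $\iota c(e)$ is the second Chern class of $\tau(\iota e)$ twisted by a topological line bundle of class $\nu$. So $\iota c(e)\equiv c(\iota e)$ modulo $\mathcal S$.

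**The long exact sequence.** Put $V=\hat H^1(\Lambda)\cong\mathbb F_2^9$. By Lemma 3(3), $\operatorname{Sym}^2\Lambda$ is the sum of a free $\mathbb Z[G]$-module and a trivial module of rank $7+45$. The second term is $\operatorname{Sym}^2(\mathbb Z_-^9)$. Hence $\hat H^1(\mathcal S)=0$, and $\hat H^0(\mathcal S)$ has dimension 52 and contains $\operatorname{Sym}^2V$.

Also $\hat H^0(\Lambda^\vee)=0$ and $\dim\hat H^1(\Lambda^\vee)=9$. We obtain
$$0\to\hat H^1(\mathcal H)\to\mathbb F_2^9\xrightarrow{\ \partial\ }\hat H^0(\mathcal S)\to\hat H^0(\mathcal H)\to0,$$
where $\partial(\bar e)=c(e)+\iota c(e)$. It remains to show that $\partial$ has rank 9.

**Eight dimensions.** For $y\in N$, formula (4) gives $\partial(y)=y(y+\nu)$. The map $V\to\operatorname{Sym}^2V$ given by this formula is linear. Its kernel is contained in $\{0,\nu\}$, since the symmetric algebra is a domain. So the image of $\partial$ meets $\operatorname{Sym}^2V$ in dimension at least 8.

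**The ninth dimension.** Take $s$ as in (2), so that $r=2$ and $\bar s=\ell_i$. Formula (4) gives
$$\partial(\ell_i)=\ell_i^2-\ell_i\nu+\eta^2+(\iota\eta)^2+\tfrac16q^\vee .\tag{5}$$
Let $\mathrm{pr}=(1+\iota)/2$. Since $\hat H^0(\Lambda)=0$, we have $\Lambda_+:=\mathrm{pr}(\Lambda)=\frac12\Lambda^G$. The projection induces a map
$$\hat H^0(\mathcal S)\to\operatorname{Sym}^2\Lambda_+\otimes\mathbb F_2,$$
which kills $\operatorname{Sym}^2V$.

By Lemma 2, $\Lambda_+$ has a basis $a_1,b_1,a_2,b_2,a_3,b_3,d$ whose only nonzero products are $(a_j,b_j)=\frac12$ and $(d,d)=-1$. Therefore
$$\mathrm{pr}(q^\vee)=4\sum_j a_jb_j-d^2 .$$
Moreover $\mathrm{pr}(\Lambda^\vee)=(\Lambda^G)^\vee=\Lambda_++\mathbb Z\frac d2$, and $\Lambda^\vee=\Lambda+\mathbb Z\eta$. Thus $\mathrm{pr}(\eta)=\frac d2+z$ for some $z\in\Lambda_+$. The class (5) projects to
$$2\Big(\frac d2+z\Big)^2+\frac16\Big(4\sum_j a_jb_j-d^2\Big)\equiv\frac{d^2}3\not\equiv0\pmod 2 .$$
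So $\partial(\ell_i)\notin\operatorname{Sym}^2V$, and $\partial$ has rank 9. ∎

## 7. Injectivity in degree 4

By Lemma 7, it suffices to show that $\rho_4$ has rank at least 43. We detect its image with two kinds of functionals.

The first is $\mu:H^4(F)/2\to\mathbb F_2^{B[2]}$, defined by $\zeta|_{E_i}=\mu(\zeta)(i)\,h^2$. The second comes from Kummer surfaces.

**Lemma 8.** *For every four-dimensional affine subspace $T\subset B[2]$, there is a homomorphism $\lambda_T:H^4(F)\to\mathbb Z$ with the following properties.*

- *$\lambda_T(w^2)$ is even for all $w\in H^2(F)$.*
- *$\lambda_T(E_i^2)$ equals $-2$ for $i\in T$, and $0$ otherwise.*

*Proof.* After translating by a 2-torsion point, we may assume that $T$ is a linear subspace of $B[2]\cong\Gamma/2\Gamma$. Lift it to a primitive sublattice $\Gamma'\subset\Gamma$ of rank four.

The complex structures on $\Gamma_{\mathbb R}$ inducing the given orientation form a connected space. We can therefore deform $B$ to a complex torus in which $\Gamma'_{\mathbb R}/\Gamma'$ is a complex subtorus. The manifold $F$ and its divisors $E_i$ deform smoothly with $B$.

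The deformed manifold contains the Kummer K3 surface $Z$ of this subtorus. The divisor $E_i$ cuts out a $(-2)$-curve on $Z$ for $i\in T$, and is disjoint from $Z$ otherwise. Take $\lambda_T=\int_Z$. The first property holds because the K3 lattice is even. ∎

We now construct invariant classes in $H^4(M)$.

For $w\in\Lambda$, put $R(w)=\beta^*w\cdot\iota\beta^*w$. Its restriction to $F$ is $(\beta^*w|_F)^2$. Thus, modulo 2,
$$\mu(R(w))(i)=m_i(w),\qquad\lambda_T(R(w))=0.\tag{6}$$

For $y,y'\in N$, write $m_i=m_i(y)$ and $m_i'=m_i(y')$. Let $j_i:I_i\to M$ be the inclusion, and put
$$Q(y,y')=\beta^*y\cdot\beta^*y'+\sum_im_im_i'\,j_{i*}h .$$
By (1), $\iota\beta^*y=-\beta^*y-\sum m_iI_i$. It follows that
$$\iota(\beta^*y\cdot\beta^*y')=\beta^*y\cdot\beta^*y'+\sum_im_im_i'\,j_{i*}(h-h'),$$
so $Q(y,y')$ is invariant.

In rational cohomology, $\beta^*y|_F=-\frac12\sum m_iE_i$ and $(j_{i*}h)|_F=-\frac12E_i^2$. Hence
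$$Q(y,y')|_F=-\tfrac14\sum_im_im_i'E_i^2 .$$
Using $E_i|_{E_i}=-2h$ and Lemma 8, we get
$$\mu(Q(y,y'))(i)\equiv m_im_i'\pmod2,\qquad\lambda_T(Q(y,y'))=\tfrac12\sum_{i\in T}m_im_i'.\tag{7}$$

By (3) and (7), the image of $\mu\circ\rho_4$ contains all polynomial functions of degree at most two in $(x,t)$. These form a space of dimension $1+8+28=37$. It remains to find six independent elements of $\operatorname{im}\rho_4\cap\ker\mu$.

For each of the six subsets $J=\{j,k\}$ with $j<k$, write $J^c=\{l,n\}$ and set
$$\Theta_J=R(w_J)+Q(y_j,y_k)+Q(z_l,z_n).$$
By (3), (6) and (7),
$$\mu(\Theta_J)=(x_jx_k+t_lt_n)+x_jx_k+t_lt_n=0 .$$
Formula (3) also gives, modulo 4,
$$\begin{aligned}
m_i(y_j)\,m_i(y_k)&\equiv x_jx_k+2\,t_lt_n\,(x_jt_j+x_kt_k),\\
m_i(z_l)\,m_i(z_n)&\equiv t_lt_n+2\,x_jx_k\,(x_lt_l+x_nt_n).
\end{aligned}\tag{8}$$

Let $T_J$ be the set on which $x_j,t_j,t_l,t_n$ are arbitrary and the other four coordinates vanish. By Lemma 5, it is an affine subspace of $B[2]$.

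The sum over $T_J$ of a squarefree monomial of degree two is $0$ or $4$. The sum of a squarefree monomial of degree four is $1$ if the monomial is $x_jt_jt_lt_n$, and $0$ otherwise. That monomial occurs in the expressions (8) for a subset $J'$ only when $J'=J$, and then exactly once. Therefore (6)–(8) give
$$\lambda_{T_J}(\Theta_{J'})\equiv\begin{cases}1&\text{if }J'=J,\\0&\text{if }J'\ne J\end{cases}\pmod2 .$$

The six classes $\rho_4(\Theta_J)$ are thus linearly independent and lie in $\ker\mu$. So $\rho_4$ has rank at least $37+6=43$, and it is injective by Lemma 7. Together with Lemmas 5 and 7, this proves Proposition 1, and hence the Theorem. ∎
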